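\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\dfemph}[1]{\emph{#1}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\cost}{cost}

\begin{document}

\title{Almost All Simple Braids Are Pseudo-Anosov}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Robitaille and Trinh proved that almost all simple braids on $n$ strands have positive topological entropy, and conjectured that almost all are pseudo-Anosov.
We prove their conjecture with the sharp rate: The proportion of exceptions is asymptotic to $(2 + \pi)/n$.
We also show that, outside an exponentially small proportion, the entropy lies within any fixed distance of $\log(\kappa n)$, for an explicit constant $\kappa \approx 0.137$.
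Both proofs realize a simple braid as a twist map of the plane, punctured along the graph of a permutation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}

Write $\Br_n$ for the $n$-strand braid group.
Each permutation $w \in S_n$ lifts to a positive braid $\sigma_w \in \Br_n$, in which the strands starting at $i < j$ cross once if $w(i) > w(j)$ and do not cross otherwise.
These $n!$ braids are called \dfemph{simple} \cite{em}.

Viewed as a mapping class of a disk with $n$ marked points, a braid $\beta$ is periodic, reducible, or pseudo-Anosov \cite{thurston}.
It also has an \dfemph{entropy} $h(\beta)$, the infimum of the topological entropies of its representatives, which is positive in the pseudo-Anosov case.
Robitaille and Trinh proved that the proportion of $w \in S_n$ with $h(\sigma_w) > 0$ tends to $1$ as $n \to \infty$.
They conjectured that the same is true of the proportion with $\sigma_w$ pseudo-Anosov \cite{rt}.
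Our main result proves the conjecture and finds the exact rate.

\begin{thm}\label{thm:main}
As $n \to \infty$, the proportion of simple braids on $n$ strands that are not pseudo-Anosov is asymptotic to $(2 + \pi)/n$.
\end{thm}

The $2$ counts braids whose first or last strand crosses nothing.
The $\pi$ counts braids that preserve an arc between two marked points, which need not be adjacent.

Our second result determines the size of the entropy.
Let $\kappa$ be the largest eigenvalue of the integral operator on $L^2[0, 1]$ with kernel
\begin{align}\label{eq:kernel}
K(a, b) = \frac{2ab(1 - a)(1 - b)}{ab + (1 - a)(1 - b)}.
\end{align}
Numerically, $\kappa \approx 0.137$; see Remark \ref{rem:kappa}.

\begin{thm}\label{thm:entropy}
For any $\epsilon > 0$, the proportion of simple braids $\beta$ on $n$ strands with $|h(\beta) - \log(\kappa n)| > \epsilon$ decays exponentially in $n$.
\end{thm}

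In particular, the convergence in the theorem of Robitaille and Trinh is at least exponentially fast.
Theorems \ref{thm:main-quantitative} and \ref{thm:entropy-quantitative} are the precise versions of our results.

The proofs take place in the plane punctured at the points $(i, w(i))$, where $\sigma_w$ is represented by an explicit map.
If a tightened curve passes through a sufficiently large rectangle, then its image passes through others, with multiplicities that can be read off from $w$.
Counting these passes gives Theorem \ref{thm:entropy}.
A reducing curve can make no such pass, so it is either small or close to the edge of the picture.
This leaves few enough possibilities that we can count them.

\subsection{}

The proof in \cite{rt} extracts a $3$-strand braid from each suitable long cycle of $w$ and tests it in $\mathrm{SL}_2(\mathbb{Z})$.
This detects a pseudo-Anosov component, but does not rule out reducing curves.
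We know of no later progress on the conjecture.

Other genericity theorems for pseudo-Anosov classes fix the surface and let the word length grow.
Caruso and Wiest treat balls in the Cayley graph of $\Br_n$ with respect to the simple braids \cite{caruso, cw}, Maher and Sisto treat random walks \cite{maher, sisto}, and Choi treats balls for suitable generating sets of the mapping class groups of closed surfaces \cite{choi}.
In Theorem \ref{thm:main}, the word length is one and the surface grows instead.

We do not determine the exact rate at which entropy zero becomes rare.
It is no faster than $\lfloor n/2 \rfloor!/n!$.
Indeed, let $m = \lfloor n/2 \rfloor$, cross two bundles of $m$ strands once, and insert $\sigma_u$ in one bundle and $\sigma_u^{-1}\Delta$ in the other, where $u \in S_m$ and $\Delta$ is the half twist.
After adding an idle strand if $n$ is odd, we get $m!$ simple braids, all of whose components are periodic.
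We expect this construction to have the right exponent, but have not proved it.

\begin{conj}
The number of simple braids on $n$ strands with entropy zero is $n^{n/2 + o(n)}$.
\end{conj}

\subsection{}

Several of our tools are borrowed.
The relation between twist maps and positive braids is classical; see \cite{angenent, gvv}, and \cite{ks} for recent work.
Counting passes through rectangles is a form of Smale's horseshoe argument.
Linking numbers are a standard obstruction to reducibility, studied recently in \cite{sy}.
In Lemma \ref{lem:hook}, we follow \cite{rt} in deleting all but three strands from a power of the braid.

Throughout, $[n] = \{1, \ldots, n\}$, and $\Prob$ is the uniform probability measure on $S_n$.
We assume that $n$ is sufficiently large.
The letter $c$ denotes positive constants that do not depend on $n$.

\section{Curves and Entropy}\label{sec:curves}

This section sets up a way to record curves by words, and recalls how the growth of those words measures entropy.

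\subsection{}

Let $P \subset \R^2$ be a set of $n$ points, called \dfemph{punctures}.
The mapping class group of $(\R^2, P)$ is the quotient of $\Br_n$ by its center.
A \dfemph{curve} will mean a simple closed curve in $\R^2 \setminus P$ that encloses at least $2$ and at most $n - 1$ punctures.
When we say that a map fixes a curve, or speak of the orbit of a curve, we work up to isotopy.

Let $|\gamma|$ be the length of the shortest closed edge path freely homotopic to $\gamma$ in some fixed finite graph homotopy equivalent to $\R^2 \setminus P$.
Changing the graph changes $|\gamma|$ by a bounded factor.
We use the following standard consequences of Nielsen--Thurston theory \cite{thurston, flp, fm, boyland}.

\begin{thm}\label{thm:nt}
Let $F$ be a homeomorphism of $(\R^2, P)$ that represents $\beta \in \Br_n$.
\begin{enumerate}
\item 	The braid $\beta$ fails to be pseudo-Anosov if and only if $F$ has finite order up to isotopy, or some curve has a finite orbit that can be realized by pairwise disjoint curves.

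\item 	We have $e^{h(\beta)} = \max_\gamma \lim_{t \to \infty} |F^t\gamma|^{1/t}$, where $\gamma$ runs over curves.

\end{enumerate}
\end{thm}

\subsection{}

From now on, given $w \in S_n$, we take $P$ to consist of the points
\begin{align*}
p_i = (i, w(i)) \quad\text{for $i \in [n]$}.
\end{align*}
The \dfemph{grid lines} are the lines $x = j$ and $y = j$ for $j \in [n]$.
Each contains one puncture, which divides it into two rays.
Thus every puncture has an \dfemph{upper}, a \dfemph{lower}, a \dfemph{left}, and a \dfemph{right} ray.

The \dfemph{vertical word} of an oriented closed path transverse to the grid lines is the cyclic sequence of upper and lower rays that it crosses, with the directions of crossing.
The vertical grid lines cut the plane into simply connected strips.
So $\R^2 \setminus P$ is homotopy equivalent to the graph with a vertex for each strip and an edge for each upper or lower ray, and the vertical word is an edge path in this graph.
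In particular, each free homotopy class has a unique cyclically reduced vertical word.
The same applies to the \dfemph{horizontal word}, defined using left and right rays.
We take $|\gamma|$ to be the length of the reduced horizontal word.

A curve is \dfemph{taut} iff it is transverse to the grid lines and both of its words are cyclically reduced.

\begin{lem}\label{lem:taut}
Every curve is isotopic to a taut curve.
\end{lem}

\begin{proof}
Choose a representative in general position that has the fewest intersections with grid lines.
Suppose that one of its words is not reduced.
Then an arc of the curve inside one strip has both ends on the same ray.
Together with a segment of that ray, it bounds a disk without punctures.
Choose an innermost such disk, and push the arc across it.
This removes two intersections with the ray.
A perpendicular grid line meets the segment at most once, and if it does, then it separates the ends of the old arc.
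So the number of intersections with each other grid line does not increase, and we contradict minimality.
\end{proof}

\subsection{}

A \dfemph{window} is a nonempty set of consecutive elements of $[n]$.
For a window $A$, we write $j < A$ when $j < \min A$, and $j > A$ when $j > \max A$.

If $2 \leq |A| \leq n - 1$, let $\gamma_A$ be the boundary of a small convex neighborhood of the convex hull of $\{p_i \mid i \in A\}$.
This curve is taut.
Indeed, by convexity, a cancellation could only occur on the first or last grid line that it meets in either direction.
Each of those lines contains an enclosed puncture, so the curve crosses it on two different rays.

\section{Simple Braids as Twist Maps}\label{sec:twist}

\subsection{}

Choose a continuous function $g : \R \to \R$ such that $g(j) = w^{-1}(j) + w(j)$ for all $j \in [n]$.
Let
\begin{align*}
F(x, y) = (y,\, g(y) - x).
\end{align*}
Then $F$ is a homeomorphism of the plane, and $F(p_i) = p_{w(i)}$.

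\begin{lem}\label{lem:twist}
The map $F$ represents $\sigma_w$.
\end{lem}

\begin{proof}
It is the shear $(x, y) \mapsto (x - g(y), y)$ followed by a clockwise quarter turn.
Perform these two motions continuously, and draw the braid traced by $P$ using the projection to the $y$-axis.
The puncture that starts at height $j$ ends at height $w(j)$.
No heights change during the shear.
During the quarter turn, the vector between two punctures becomes horizontal at most once, and always while turning clockwise.
So any two strands cross at most once, and all crossings have the same sign.
\end{proof}

Here we have taken clockwise crossings to be positive.
The other convention conjugates every mapping class by a reflection, which changes neither its type nor its entropy.

We record two properties of $F$.
\begin{enumerate}
\item[(F1)] 	It maps the line $y = j$ onto the line $x = j$, sending the left ray to the upper ray and the right ray to the lower ray.
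		So this substitution turns the horizontal word of $\gamma$ into the vertical word of $F\gamma$.

\item[(F2)] 	The reflection $(x, y) \mapsto (y, x)$ exchanges the punctures for $w$ and $w^{-1}$, and conjugates $F$ to $F^{-1}$.
		Since the same $g$ serves for $w$ and $w^{-1}$, the reflection takes taut curves of finite orbit for $w$ to taut curves of finite orbit for $w^{-1}$.

\end{enumerate}

\subsection{}

Let $A, J, B$ be windows.
We say that $j \in [n]$ is
\begin{align*}
\text{\dfemph{low} for $(A, B)$} &\quad\text{iff $w^{-1}(j) < A$ and $w(j) < B$},\\
\text{\dfemph{high} for $(A, B)$} &\quad\text{iff $w^{-1}(j) > A$ and $w(j) > B$}.
\end{align*}
List the elements of $J$ that are low or high in increasing order.
Let $\alt(A, J, B)$ be the number of adjacent pairs in this list that are of opposite kinds.

A \dfemph{pass of type $(A, J)$} in a taut curve is a subarc such that:
\begin{enumerate}
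\item 	It joins the lines $y = \min J$ and $y = \max J$ within the closed strip between them.

\item 	It misses the left ray of each $p_i$ with $i < A$, and the right ray of each $p_i$ with $i > A$.

\end{enumerate}
Condition (2) is automatic for an arc in the strip $\min A - 1 < x < \max A + 1$.
For instance, $\gamma_A$ has a pass of type $(A, J)$ whenever $w(A)$ has elements on both sides of $J$.
Note that a taut curve $\gamma$ has at most $|\gamma|$ disjoint passes.

\begin{lem}\label{lem:branch}
Let $\gamma, \gamma'$ be taut curves, with $\gamma'$ isotopic to $F\gamma$.
We can assign an arc $\alpha' \subset \gamma'$ to each pass $\alpha \subset \gamma$, so that:
\begin{enumerate}
\item 	Disjoint passes give disjoint arcs.

\item 	If $\alpha$ has type $(A, J)$, then for any window $B$, the arc $\alpha'$ contains $\alt(A, J, B)$ disjoint passes of type $(J, B)$.

\end{enumerate}
\end{lem}

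\begin{proof}
By (F1) and the uniqueness of reduced words, the horizontal word of $\gamma$ matches the vertical word of $\gamma'$, letter by letter.
Let $\alpha'$ be the arc spanned by the letters that match those of $\alpha$.
Then (1) holds, and $\alpha'$ joins the lines $x = \min J$ and $x = \max J$ within the closed strip between them.

Suppose that $j \in J$ is low for $(A, B)$.
The puncture on the line $y = j$ is $p_{w^{-1}(j)}$, and $\alpha$ misses its left ray.
Hence $\alpha'$ misses the upper ray of $p_j$.
That is, $\alpha'$ only meets the line $x = j$ at heights less than $w(j) < B$.
Similarly, if $j$ is high, then $\alpha'$ only meets this line at heights greater than $w(j) > B$.

Let $r = \alt(A, J, B)$.
If $r > 0$, choose $j_0 < \cdots < j_r$ in $J$ that are alternately low and high.
Traverse $\alpha'$ from its left end.
Its first meetings with the lines $x = j_0, \ldots, x = j_r$ occur in this order.
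Between two consecutive ones, it travels from below $B$ to above $B$ or the reverse, so it contains a pass of type $(J, B)$.
\end{proof}

Passes of types $(J, B)$ and $(J, B')$ are disjoint whenever $B$ and $B'$ are.
So we can apply the lemma to several disjoint windows $B$ at once.

\section{Permutations with Many Alternations}\label{sec:alt}

\subsection{}

We use two standard estimates.
First, if $X$ is hypergeometric with mean $\mu$ and sample size $s$, then
\begin{align}\label{eq:hyper}
\Prob(X \leq \mu/2) \leq e^{-\mu/8}
\quad\text{and}\quad
\Prob(X \geq \mu + t) \leq e^{-2t^2/s}
\end{align}
for $t > 0$ \cite{hoeffding, jlr}.
Second, if $f : S_n \to \R$ changes by at most $D$ under composition with a transposition, then
\begin{align}\label{eq:maurey}
\Prob(|f - \mathbb{E}f| \geq t) \leq 2e^{-t^2/(2nD^2)}.
\end{align}
This is Azuma's inequality for the martingale that reveals $w(1), w(2), \ldots$ in turn, an argument due to Maurey \cite{maurey}.
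We also need:

\begin{lem}\label{lem:local}
Let $Z \subseteq [n]$ have size $T$.
The joint law of the $2T$ values $w^{\pm 1}(z)$, for $z \in Z$, is within total variation distance $O(T^2/n)$ of the law of independent uniform elements of $[n]$.
\end{lem}

\begin{proof}
An assignment of distinct values outside $Z$ prescribes $w$ at $2T$ points, so it has probability $(n - 2T)!/n! \geq n^{-2T}$.
Under the independent law, such assignments have total probability $1 - O(T^2/n)$.
\end{proof}

\subsection{}

We fix the notation
\begin{align*}
\Lambda = \log^2 n,
\quad N = n\Lambda,
\quad M = \{j \in [n] \mid n/3 < j \leq 2n/3\}.
\end{align*}
For $x \in \R$, let $d(x) = \max(0, \min(x, n + 1 - x))$.
For a window $A$, let $d(A) = \min_{a \in A} d(a)$.

We say that $w$ is \dfemph{mixing} iff the following holds for both $w$ and $w^{-1}$:
Whenever $A, J$ are windows with $d(A)|J| \geq N$, the window $J$ contains both a low and a high element for $(A, M)$.

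\begin{lem}\label{lem:mixing}
The probability that $w$ is not mixing is $O(n^{-10})$.
\end{lem}

\begin{proof}
There are at most $n^4$ pairs $(A, J)$.
So it suffices to show that for each of them, $J$ lacks a low element with probability $O(e^{-c\Lambda})$.
The argument for high elements is the same, and $w^{-1}$ has the same law as $w$.

Note that $d(A) \geq \Lambda$, and that at least $d(A) - 1$ elements of $[n]$ lie below $A$.
Among them, choose a set $X$ of size $\lfloor d(A)/4 \rfloor$ that contains at most half of $J$.
This is possible because a random choice contains any given element with probability at most $1/3$.

Reveal $w$ on $X$, and let $Y = w(X) \cap (J \setminus X)$.
Then $|Y|$ is hypergeometric with mean at least $d(A)|J|/(10n) \geq \Lambda/10$.
By \eqref{eq:hyper}, we have $|Y| \geq \Lambda/20$ except with probability $e^{-c\Lambda}$.
Since $Y$ is disjoint from $X$, its image is a uniformly random subset of $[n] \setminus w(X)$ of size $|Y|$.
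Since $|X| \leq (n + 1)/8$, at least $n/5$ elements of $[n] \setminus w(X)$ lie below $M$.
So except with probability $(4/5)^{|Y|}$, some $j \in Y$ has $w(j) < M$.
This $j$ is low.
\end{proof}

\subsection{}

Let $H(q, q') = 2qq'/(q + q')$, with $H(0, 0) = 0$.
This function is Lipschitz on $[0, 1]^2$, and $K(a, b) = H(ab, (1 - a)(1 - b))$.
So $K$ is Lipschitz, and $0 \leq K \leq 1/4$ by the inequality of harmonic and geometric means.
For windows $A, B$, let
\begin{align*}
q_- = \frac{(\min A - 1)(\min B - 1)}{n^2},
\quad q_+ = \frac{(n - \max A)(n - \max B)}{n^2}.
\end{align*}
We say that $w$ is \dfemph{$\eta$-typical} iff, for all windows $A, J, B$,
\begin{align*}
\big|\alt(A, J, B) - |J|\, H(q_-, q_+)\big| \leq \eta n.
\end{align*}

\begin{lem}\label{lem:typical}
For fixed $\eta > 0$, the probability that $w$ is not $\eta$-typical is at most $e^{-cn}$.
\end{lem}

\begin{proof}
Cut $J$ into $O(n^{2/3})$ windows of length at most $n^{1/3}$.
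The alternation number of $J$ differs from the sum of those of the pieces by at most the number of pieces.

Consider a piece of length $T$.
By Lemma \ref{lem:local}, its expected alternation number changes by $O(T^3/n) = O(1)$ if we treat its elements as independently low with probability $q_-$ and high with probability $q_+$.
In that model, given that $U \geq 1$ elements are low or high, the expected number of alternations is $(U - 1) \cdot 2q_-q_+/(q_- + q_+)^2$.
Since $U$ has mean $T(q_- + q_+)$, the piece contributes $T H(q_-, q_+) + O(1)$.
Therefore,
\begin{align*}
\mathbb{E} \alt(A, J, B) = |J|\, H(q_-, q_+) + O(n^{2/3}).
\end{align*}
Composing $w$ with a transposition changes the status of at most $4$ elements, so it changes $\alt(A, J, B)$ by at most $8$.
Now apply \eqref{eq:maurey} to each of the at most $n^6$ triples of windows.
\end{proof}

\section{Reducing Curves}\label{sec:reducing}

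\subsection{}

We first show that a mixing permutation leaves little room for curves of finite orbit.

\begin{lem}\label{lem:no-pass}
Suppose that $w$ is mixing.
Then:
\begin{enumerate}
\item 	The map $F$ has infinite order up to isotopy.

\item 	A taut curve of finite orbit has no pass of type $(A, J)$ with $d(A)|J| \geq 10N$.

\end{enumerate}
\end{lem}

\begin{proof}
Each third of $M$ contains a low and a high element for $(M, M)$, so $\alt(M, M, M) \geq 2$.
By Lemma \ref{lem:branch}, any taut curve $\gamma$ with a pass of type $(M, M)$ satisfies $|F^t\gamma| \geq 2^t$ for all $t \geq 0$.
Since $w(M)$ has elements on both sides of $M$, this applies to $\gamma_M$, proving (1).

Suppose that $\gamma$ has a pass as in (2).
Since $d(A) \leq (n + 1)/2$, we have $|J| \geq 19\Lambda$.
Let $J'$ be the middle third of $J$, so that $|J'|$ and $d(J')$ are both at least $|J|/4$.
The given pass contains one of type $(A, J')$.
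Moreover, $d(A)|J'| \geq N$ and $d(J')|M| \geq N$, from which
\begin{align*}
\alt(A, J', M) \geq 1
\quad\text{and}\quad
\alt(J', M, M) \geq 1.
\end{align*}
By Lemma \ref{lem:branch}, a taut representative of $F^2\gamma$ has a pass of type $(M, M)$.
So the orbit of $\gamma$ is infinite.
\end{proof}

Let
\begin{align*}
\Omega = \{(x, y) \in \R^2 \mid d(x)d(y) \geq 80N\}.
\end{align*}
This region is star-shaped about the center of the grid, hence connected.
We call $i \in [n]$ \dfemph{shallow} iff $p_i \notin \Omega$.
In that case, $d(i)$ or $d(w(i))$ is less than $\sqrt{80N}$, so only $o(n)$ elements are shallow.

\begin{lem}\label{lem:box}
Suppose that $w$ is mixing.
If a taut curve of finite orbit contains a point $(x_0, y_0) \in \Omega$, then it lies in the box
\begin{align*}
|x - x_0| < r_x := \frac{20N}{d(y_0)},
\quad |y - y_0| < r_y := \frac{20N}{d(x_0)}.
\end{align*}
\end{lem}

\begin{proof}
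Note that $\Lambda \leq r_x \leq d(x_0)/4$ and $\Lambda \leq r_y \leq d(y_0)/4$.
If the claim fails, follow the curve from $(x_0, y_0)$ until it first reaches the boundary of the box.
By (F2), we may assume that it reaches the top or the bottom.
Let $A$ be the set of integers in $[x_0 - r_x, x_0 + r_x]$, and let $J$ be the set of integers between $y_0$ and the final height.
These are windows, and our arc contains a pass of type $(A, J)$.
But
\begin{align*}
d(A)|J| \geq \tfrac{3}{4} d(x_0)(r_y - 1) \geq 10N,
\end{align*}
contradicting Lemma \ref{lem:no-pass}.
\end{proof}

\subsection{}

For a tuple $\vec{z} = (z_1, \ldots, z_m)$ of distinct elements of $[n]$, let
\begin{align*}
\cost(\vec{z}) = \min\Big(\prod_{i = 1}^m d(z_i),\ d(z_1)\prod_{i = 2}^m |z_i - z_1|\Big).
\end{align*}
A \dfemph{cluster} of $w$ is a sequence of disjoint sets $B_t \subseteq [n]$, indexed by $t \in \mathbb{Z}/k\mathbb{Z}$ and all of the same size $m$, such that $w(B_t) = B_{t + 1}$ and
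\begin{align}\label{eq:cluster}
\cost(\vec{z}) \cost(\vec{z}\,') \leq (80N)^m
\end{align}
for all $t$ and all orderings $\vec{z}$ of $B_t$ and $\vec{z}\,'$ of $B_{t + 1}$.
Its \dfemph{size} is $km$.

\begin{prop}\label{prop:cases}
If $w$ is mixing and $\sigma_w$ is not pseudo-Anosov, then at least one of the following holds:
\begin{enumerate}
\item[(a)] 	The permutation $w$ has a cluster of size at least $3$.

\item[(b)] 	The map $F$ fixes a curve with exactly one or two punctures outside it.

\item[(c)] 	The map $F$ fixes a curve with exactly two punctures inside it.

\end{enumerate}
\end{prop}

\begin{proof}
By Theorem \ref{thm:nt}(1) and Lemma \ref{lem:no-pass}(1), there is a finite orbit of disjoint, pairwise non-isotopic curves $\gamma_t = F^t\gamma_0$, where $t \in \mathbb{Z}/k\mathbb{Z}$.
Let $B_t$ be the set of $i$ such that $\gamma_t$ encloses $p_i$.
Then $w(B_t) = B_{t + 1}$, so the sets $B_t$ have a common size $m \geq 2$.
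They are disjoint, because nested curves that enclose equally many punctures are isotopic.
Now replace each $\gamma_t$ with a taut representative.
Each one either meets $\Omega$, or has $\Omega$ entirely on one side.

Suppose that some $\gamma_t$ has $\Omega$ inside it.
Then $m > n/2$, so $k = 1$.
The set $S = [n] \setminus B_0$ is nonempty, stable under $w$, and made of shallow elements.
So $\prod_{z \in S} d(z)d(w(z)) \leq (80N)^{|S|}$, which shows that $S$ by itself is a cluster.
Thus (a) or (b) holds.

Otherwise, we claim that the sets $B_t$ form a cluster.
If $\Omega$ is outside $\gamma_t$, then every element of $B_t$ is shallow, and \eqref{eq:cluster} follows as above.
If $\gamma_t$ meets $\Omega$, then the punctures inside it lie in a box as in Lemma \ref{lem:box}.
Their $x$-coordinates form $B_t$ and their $y$-coordinates form $B_{t + 1}$.
So the left-hand side of \eqref{eq:cluster} is at most
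\begin{align*}
\big(\tfrac{5}{4}d(x_0) \cdot 2r_y\big)\big(\tfrac{5}{4}d(y_0) \cdot 2r_x\big)(4r_xr_y)^{m - 2}
	\leq (50N)^2(20N)^{m - 2}.
\end{align*}
This proves the claim.
Thus (a) holds unless $k = 1$ and $m = 2$, which is case (c).
\end{proof}

We now bound the probability of each case, without assuming that $w$ is mixing.

\begin{lem}\label{lem:a}
Case {\rm (a)} has probability $O(n^{-3/2}\log^6 n)$.
\end{lem}

\begin{proof}
Let $L = \sum_{i \leq n} 1/i$.
Both $\sum_z 1/d(z)$ and $\sum_{z \neq z_1} 1/|z - z_1|$ are at most $2L$.
So, summing over $m$-tuples of distinct elements,
\begin{align}\label{eq:harmonic}
\sum_{\vec{z}} \frac{1}{\cost(\vec{z})} \leq 2(2L)^m.
\end{align}
Given a cluster of size $s = km$, form a tuple $\vec{z}_0$ by listing the cycles of $w^k$ on $B_0$ one after another.
Let $\vec{z}_t = w^t(\vec{z}_0)$ for $0 \leq t < k$.
These tuples and the sequence of cycle lengths determine $w$ at $s$ points.
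There are fewer than $2^s$ choices for the cycle lengths.

Multiplying \eqref{eq:cluster} over $t$ gives $\prod_t \cost(\vec{z}_t) \leq (80N)^{s/2}$.
By \eqref{eq:harmonic}, the number of sequences of $k$ tuples with this property is at most
\begin{align*}
(80N)^{s/2} \cdot 2^k(2L)^s \leq (4L\sqrt{80N})^s.
\end{align*}
Prescribed values at $s$ points occur with probability at most $(n - s)!/n! \leq (e/n)^s$, and there are at most $s$ choices for $k$.
So the probability of (a) is at most
\begin{align*}
\sum_{s \geq 3} s\Big(\frac{8eL\sqrt{80N}}{n}\Big)^s.
\end{align*}
The quantity in parentheses is $O(n^{-1/2}\log^2 n)$.
\end{proof}

\begin{lem}\label{lem:b}
Case {\rm (b)} has probability at most $2/n + O(n^{-2})$.
\end{lem}

\begin{proof}
Let $I$ and $S$ index the punctures inside and outside the curve, and let $Z \subseteq S$ be a cycle of $w$.
In the closure of $\sigma_w$, the disk bounded by the curve sweeps out a solid torus that misses the strands of $S$.
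The strands of $I$ lie in this solid torus, and together represent $|I|$ times a generator of its first homology.
So their total linking number with $Z$ is a multiple of $|I|$.

All crossings are positive, so the number of crossings between $Z$ and $I$ is a multiple of $2|I|$.
It is also at most $|Z||I| \leq 2|I|$.
We deduce that each strand of $S$ crosses either none or all of the strands of $I$, and none if $|S| = 1$.

If $S = \{z\}$, then $w$ fixes $z$ and preserves $\{1, \ldots, z - 1\}$.
The probability that this happens for some $z$ is at most
\begin{align*}
\frac{1}{n}\sum_{z = 1}^n \binom{n - 1}{z - 1}^{-1} = \frac{2}{n} + O(n^{-2}).
\end{align*}
Now fix a set $S$ of size $2$.
It is stable under $w$ with probability $O(n^{-2})$.
For $z \in S$, let $t(z)$ be the number of elements of $I$ below $z$.
Then $w$ must map these elements onto the part of $I$ below $w(z)$, or onto the part above it.
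Given $w|_S$, this has probability at most $2\binom{n - 2}{t(z)}^{-1}$.
So it happens for both $z \in S$ with probability at most $2^{1 - \tau}$, where
\begin{align*}
\tau = \max_{z \in S} \min(t(z), n - 2 - t(z)).
\end{align*}
Only $O(\tau + 1)$ sets $S$ have a given value of $\tau$.
Summing over $\tau$, the sets of size $2$ contribute $O(n^{-2})$.
\end{proof}

\subsection{}

It remains to study case (c).
Suppose that $i < j$ and that $w$ preserves $\{i, j\}$.
We call the elements strictly between $i$ and $j$ \dfemph{inner}, and those outside the interval $[i, j]$ \dfemph{outer}.

A \dfemph{hook} for $\{i, j\}$ is a sequence $z, w(z), \ldots, w^{a + 1}(z)$, with $a$ odd, whose $a$ middle terms are inner and whose ends are outer and on the same side of $[i, j]$.
We say that $\{i, j\}$ is \dfemph{transparent} iff, for every inner $z$, the elements $w^{-1}(z)$ and $w(z)$ are outer and on opposite sides of $[i, j]$.
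Transparent pairs have no hooks.

\begin{lem}\label{lem:hook}
Suppose that $w$ preserves $\{i, j\}$.
\begin{enumerate}
\item 	If $\{i, j\}$ is transparent, then $F$ fixes a curve enclosing exactly $p_i$ and $p_j$.

\item 	If $F$ fixes such a curve, then $\{i, j\}$ has no hook.

\end{enumerate}
\end{lem}

\begin{proof}
(1)
Let $\alpha$ be the straight segment from $p_i$ to $p_j$.
It is a diagonal of the square $[i, j]^2$, which contains no other puncture.
For inner $z$, it passes below $p_z$ if and only if $w(z) > j$.
It crosses the line $y = z$ on the right ray if and only if $w^{-1}(z) < i$.
By (F1), the arc $F\alpha$ is a graph over $[i, j]$, joining $p_i$ and $p_j$, that passes below $p_z$ if and only if $w^{-1}(z) < i$.
By transparency, $\alpha$ and $F\alpha$ pass on the same side of each $p_z$, so they are isotopic.
Hence $F$ fixes the boundary of a small neighborhood of $\alpha$.

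(2)
Suppose that $z$ begins a hook.
Let $\ell$ be an even multiple of the order of $w$.
Delete all strands of $\sigma_w^\ell$ except those starting at $i, j, z$.
We get a pure braid $b = b_0 \cdots b_{\ell - 1} \in \Br_3$, with each $b_t$ simple, that fixes a curve $\gamma$ enclosing $i$ and $j$ but not $z$.

First assume that $w$ fixes $i$ and $j$.
Their strands never cross, so $b$ is given by a loop of the third strand in a twice-punctured plane.
Let $u_1, u_2$ be the positive loops around the two punctures, based between them.
Each trip of the third strand to the left of $i$ and back contributes $u_1$, and each trip to the right of $j$ and back contributes $u_2$.
So the loop is represented by a cyclic word in $u_1, u_2$ without inverses.

On the other hand, $\gamma$ cuts the thrice-punctured disk into two pairs of pants.
So its stabilizer in the pure braid group is generated by the Dehn twist $T_\gamma$ and the full twist $\Delta^2$.
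As $i$ and $j$ have linking number zero, $b$ is a power of $\Delta^2T_\gamma^{-1}$.
This element pushes $z$ once around the annulus outside $\gamma$, along a loop freely homotopic to $u_1u_2$.
Therefore $u_1$ and $u_2$ alternate in our cyclic word.
That is, whenever the third strand enters the space between the other two, it leaves on the opposite side.
This contradicts the existence of the hook.

Now assume that $w$ swaps $i$ and $j$.
Write $b_t = b_t'\Delta$.
Then $b_t'$ is the inverse of a simple braid, and its crossings are between exactly those pairs of strands that do not cross in $b_t$.
Moving every $\Delta$ to the right gives
\begin{align*}
b\Delta^{-\ell} = b_0'\,(\Delta b_1'\Delta^{-1})\,b_2'\,(\Delta b_3'\Delta^{-1}) \cdots.
\end{align*}
This braid also fixes $\gamma$.
All of its crossings are negative, and the strands starting at $i$ and $j$ never cross.
After $t$ factors, the position of the third strand relative to the other two is that of $w^t(z)$ if $t$ is even, and its mirror image if $t$ is odd.
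The ends of the hook occur at the even times $0$ and $a + 1$.
So the third strand still enters and leaves on the same side, and the previous argument applies with $u_1^{-1}, u_2^{-1}$ in place of $u_1, u_2$.
\end{proof}

Let $E_{ij}$ be the event that $w$ preserves $\{i, j\}$ and this pair has no hook.
Let $E_{ij}' \subseteq E_{ij}$ be the event that the pair is moreover transparent.
We call the pair \dfemph{short} iff it has at most $\Lambda$ inner elements.

\begin{lem}\label{lem:c}
Both of the sums
\begin{align*}
\sum_{i < j} \Prob(E_{ij})
\quad\text{and}\quad
\sum_{\text{\rm $\{i, j\}$ short}} \Prob(E_{ij}')
\end{align*}
are equal to $\pi/n + O(n^{-2}\log^6 n)$.
\end{lem}

\begin{proof}
The pair $\{i, j\}$ is preserved with probability $2/(n(n - 1))$.
Condition on this, so that $w$ is uniform on the other $n - 2$ elements.
We must show that in both sums, the conditional probabilities add up to $\pi n/2 + O(\Lambda^3)$.
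Let $m = j - i - 1$ and $\nu = n - 2 - m$ be the numbers of inner and outer elements, and let $x = (i - 1)/\nu$.

Suppose that $m \leq \Lambda$.
By Lemma \ref{lem:local}, up to an error of $O(m^2/n)$, we may treat the values $w^{\pm 1}(z)$ for inner $z$ as independent uniform outer elements.
When these values are all outer, having no hook is the same as being transparent.
So both conditional probabilities equal
\begin{align*}
(2x(1 - x))^m + O(m^2/n).
\end{align*}
For fixed $m$, the number $x$ runs over $0, 1/\nu, \ldots, 1$.
The main term is unimodal in $x$ and at most $2^{-m}$.
Comparing with an integral, then summing the geometric series in $m$, we find that the short pairs contribute
\begin{align*}
n\int_0^1 \frac{dx}{1 - 2x(1 - x)} + O(\Lambda^3) = \frac{\pi n}{2} + O(\Lambda^3).
\end{align*}

Only $O(\Lambda^2)$ pairs have $\nu \leq \Lambda$.
So it remains to show that if $m, \nu > \Lambda$, then the conditional probability of having no hook is $O(n^{-10})$.

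Let $\bar{w}$ be the first-return permutation of $w$ on the outer elements.
For outer $z$, let $a_z$ be the number of inner elements visited between $z$ and $\bar{w}(z)$.
Let $a_*$ be the number of inner elements in cycles that have no outer element.
Each choice of $\bar{w}$ and of $\nu + 1$ nonnegative integers $a_*, (a_z)_z$ with sum $m$ arises from exactly $m!$ permutations.
So $\bar{w}$ and the vector of integers are uniform and independent.

The number of elements that $\bar{w}$ sends from the left side to the right side is hypergeometric with mean $x(1 - x)\nu \leq \nu/4$.
It sends equally many from right to left.
So by \eqref{eq:hyper}, except with probability $e^{-\nu/32}$, at least $\nu/4$ outer elements $z$ lie on the same side as $\bar{w}(z)$.
If there is no hook, then $a_z$ is even for all of them.

Let $q = m/(m + \nu)$.
Our uniform vector has the law of $\nu + 1$ independent variables, each equal to $a \geq 0$ with probability $(1 - q)q^a$, conditioned to have sum $m$.
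The conditioning event has probability
\begin{align*}
(1 - q) \cdot \binom{m + \nu}{m} q^m(1 - q)^\nu \geq n^{-2},
\end{align*}
because $m$ is the mode of the binomial distribution with parameters $m + \nu$ and $q$.
Before conditioning, each variable is even with probability $1/(1 + q)$.
So the probability of having no hook is at most
\begin{align*}
e^{-\nu/32} + n^2(1 + q)^{-\nu/4}.
\end{align*}
Since $q\nu \geq \min(m, \nu)/2 \geq \Lambda/2$, this is $O(n^{-10})$.
\end{proof}

\section{Growth Rates}\label{sec:growth}

\subsection{}

The goal of this section is to prove:

\begin{prop}\label{prop:growth}
For any $0 < \delta < \kappa/2$, there is some $\eta > 0$ such that, for $n$ sufficiently large, every $\eta$-typical $w \in S_n$ satisfies
\begin{align*}
(\kappa - 2\delta)n \leq e^{h(\sigma_w)} \leq (\kappa + 3\delta)n.
\end{align*}
\end{prop}

Fix an integer $k$, large in terms of $\delta$, and let $\eta = k^{-2}$.
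Divide $[n]$ into the windows
\begin{align*}
J_a = \{j \mid (a - 1)n/k < j \leq an/k\} \quad\text{for $a \in [k]$}.
\end{align*}
Let $K^+$ and $K^-$ be the symmetric $k \times k$ matrices with entries
\begin{align*}
K^\pm_{ab} = \frac{1}{k}\max\big(K(a/k, b/k) \pm \delta,\, 0\big).
\end{align*}
The largest eigenvalue $\rho_\pm$ of $K^\pm$ is the norm of the integral operator whose kernel is the step function with values $kK^\pm_{ab}$.
This kernel is uniformly within $\delta + O(1/k)$ of $K$, and $\kappa$ is the norm of the operator with kernel $K$.
So for $k$ large, $|\rho_\pm - \kappa| \leq 2\delta$.

Suppose that $w$ is $\eta$-typical.
Let $a, j, b \in [k]$, and let $A \subseteq J_a$ and $B \subseteq J_b$ be windows.
Since $H$ is Lipschitz, $\alt(A, J_j, B) = (n/k)(K(a/k, b/k) + O(1/k))$.
So for $k$ large, and then $n$ large,
\begin{align}\label{eq:alt}
nK^-_{ab} \leq \alt(A, J_j, B) \leq nK^+_{ab} - 6.
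\end{align}
By Theorem \ref{thm:nt}(2), the proposition follows from Lemmas \ref{lem:lower} and \ref{lem:upper} below, in which we keep these assumptions.

\subsection{}

The lower bound comes from counting passes.

\begin{lem}\label{lem:lower}
Some curve $\gamma$ satisfies $\lim_t |F^t\gamma|^{1/t} \geq n\rho_-$.
\end{lem}

\begin{proof}
Let $v$ be a nonnegative eigenvector of $K^-$ for the eigenvalue $\rho_- > 0$.
Consider a family of disjoint passes in a taut curve, each labeled with one of its types of the form $(J_a, J_j)$.
Give such a pass the weight $v_av_j$.
By Lemma \ref{lem:branch} and \eqref{eq:alt}, it produces at least $nK^-_{ab}$ passes of type $(J_j, J_b)$ in the image curve, for every $b$.
These have total weight at least
\begin{align*}
n\sum_b K^-_{ab}v_jv_b = n\rho_- \cdot v_av_j.
\end{align*}
All of the new passes are disjoint.
So we get a family in the image curve whose total weight is at least $n\rho_-$ times as large, and we can iterate.

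It remains to find one pass of positive weight.
Choose $b$ such that $v_b > 0$.
Then $K^-_{ab} > 0$ for some $a$, so $\alt(J_a, J_b, J_b) > 0$ by \eqref{eq:alt}.
In particular, $w(J_b)$ has elements on both sides of $J_b$.
Hence $\gamma_{J_b}$ has a pass of type $(J_b, J_b)$.
\end{proof}

\subsection{}

For the upper bound, we construct explicit representatives of the curves $F^t\gamma$.
They need not be simple or taut.

A \dfemph{stroke} is a vertical segment $\{x\} \times [\min J - \frac{1}{2}, \max J + \frac{1}{2}]$, where $x$ is a half-integer and $J$ is a window contained in some $J_j$.
We require that $x$ lie at distance $\frac{1}{2}$ from an element of some $J_a$, and we label the stroke with one such pair $(a, j)$.
It is \dfemph{full} iff $J = J_j$.
A \dfemph{staircase} is a closed path made of strokes and of horizontal segments at half-integer heights.

Every curve $\gamma$ is homotopic to a staircase, since each letter of its horizontal word can be realized by a stroke of length one.
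If the staircase has $s$ strokes, then $|\gamma| \leq ns$.

\begin{lem}\label{lem:upper}
Every curve $\gamma$ satisfies $\lim_t |F^t\gamma|^{1/t} \leq (\kappa + 3\delta)n$.
\end{lem}

\begin{proof}
Consider a stroke as above, with label $(a, j)$.
By (F1), its image under $F$ is a graph over $[\min J - \frac{1}{2}, \max J + \frac{1}{2}]$.
For $z \in J$, this graph passes below $p_z$ if $w^{-1}(z) < x$, and above $p_z$ if $w^{-1}(z) > x$.

We replace it with the following path, which passes on the same sides.
Start at $(\min J - \frac{1}{2}, \frac{1}{2})$, and consider the elements $z \in J$ in increasing order.
If the current height is on the wrong side of $w(z)$, first move vertically to the nearest half-integer height on the correct side.
Then move one unit to the right.
After the last $z$, descend to height $\frac{1}{2}$.
Cut the vertical moves at the boundaries between the windows $J_b$, and give the resulting strokes the labels $(j, b)$.

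The horizontal segments of a staircase contribute no letters to the vertical word of its image.
So the replacement paths, suitably oriented, join up into a staircase with the same vertical word as the image.
In particular, it is homotopic to the image.

Each replacement path has at most $|J| + 1 \leq 2n/k$ vertical moves.
So it has at most $2n$ full strokes and at most $4n/k$ others.

We claim that if the original stroke is full, then the replacement has at most $nK^+_{ab}$ full strokes with label $(j, b)$.
Choose $i_0 \in J_a$ with $|x - i_0| = \frac{1}{2}$, and any $j_0 \in J_b$.
Each stroke in question crosses the line $y = j_0$, and the crossings of that line are alternately upward and downward.
An upward crossing is caused by some $z$ with $w^{-1}(z) > x$ and $w(z) \geq j_0$.
A downward crossing, outside of the final descent, is caused by some $z$ with $w^{-1}(z) < x$ and $w(z) \leq j_0$.
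Except possibly for $z = w(i_0)$ and $z = w^{-1}(j_0)$, these elements are respectively high and low for $(\{i_0\}, \{j_0\})$.
So the number of crossings is at most $\alt(\{i_0\}, J_j, \{j_0\}) + 6$, and the claim follows from \eqref{eq:alt}.

Let $v$ be the positive eigenvector of $K^+$ for $\rho_+$ whose largest entry is $1$.
Any two entries of $K^+$ have ratio at least $\delta/(\delta + \frac{1}{4}) \geq \delta$, so every entry of $v$ is at least $\delta$.
Give a full stroke with label $(a, j)$ the weight $v_av_j \in [\delta^2, 1]$.
Give every other stroke the weight $\theta = 3/\kappa$.
We may assume that $k$ was chosen so large that $4\theta/k \leq \delta^3$.
Then a full stroke is replaced by strokes of total weight at most
\begin{align*}
n\sum_b K^+_{ab}v_jv_b + n\delta^3 \leq n(\rho_+ + \delta)v_av_j.
\end{align*}
Any other stroke is replaced by strokes of total weight at most $2n + n\delta^3 \leq n\kappa\theta$.
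So each application of $F$ multiplies the total weight by at most $(\kappa + 3\delta)n$.
The number of strokes is at most $\delta^{-2}$ times the total weight, so we are done.
\end{proof}

\begin{rem}\label{rem:kappa}
Substitute $a = (1 + u)/2$ and $b = (1 + u')/2$ in \eqref{eq:kernel}.
The operator becomes the one on $L^2[-1, 1]$ with kernel
\begin{align*}
\frac{(1 - u^2)(1 - u'^2)}{8(1 + uu')} = \frac{1}{8}\sum_{r \geq 0} (-1)^r e_r(u)e_r(u'),
\quad\text{where $e_r(u) = (1 - u^2)u^r$}.
\end{align*}
It is positive semidefinite on even functions and negative semidefinite on odd ones.
So $\kappa$ is the largest eigenvalue of the Hankel matrix with entries
\begin{align*}
\tfrac{1}{8}\langle e_{2i}, e_{2j} \rangle = \frac{2}{(2i + 2j + 1)(2i + 2j + 3)(2i + 2j + 5)}
\quad\text{for $i, j \geq 0$}.
\end{align*}
Its first entry and its trace give the bounds $2/15 \leq \kappa \leq (\pi - 2)/8$, that is, $0.133 < \kappa < 0.143$.
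\end{rem}

\section{Conclusion}

\noindent
We can now prove Theorem \ref{thm:main}, together with an error term and a description of almost all of the exceptions.

\begin{thm}\label{thm:main-quantitative}
We have
\begin{align*}
\frac{|\{w \in S_n \mid \text{\rm $\sigma_w$ is not pseudo-Anosov}\}|}{n!}
	= \frac{2 + \pi}{n} + O\Big(\frac{\log^6 n}{n^{3/2}}\Big).
\end{align*}
Moreover, outside a proportion $O(n^{-3/2}\log^6 n)$ of $S_n$, the braid $\sigma_w$ fails to be pseudo-Anosov exactly when $w$ fixes $1$, fixes $n$, or preserves a transparent pair.
\end{thm}

\begin{proof}
By Lemma \ref{lem:mixing} and Proposition \ref{prop:cases}, the left-hand side is at most $O(n^{-10})$ plus the probabilities of cases (a), (b), and (c).
Lemmas \ref{lem:a} and \ref{lem:b} bound the first two by $O(n^{-3/2}\log^6 n)$ and $2/n + O(n^{-2})$.
Lemmas \ref{lem:hook}(2) and \ref{lem:c} bound the third by $\pi/n + O(n^{-2}\log^6 n)$.
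This proves the upper bound.

If $w$ fixes $1$ or $n$, then $\sigma_w$ fixes a curve around the other $n - 1$ strands.
If $w$ preserves a transparent pair, then $\sigma_w$ fixes a curve by Lemma \ref{lem:hook}(1).
In neither case is it pseudo-Anosov.

Consider the events $w(1) = 1$ and $w(n) = n$, along with the events $E_{ij}'$ for short pairs.
By Lemma \ref{lem:c}, their probabilities add up to $(2 + \pi)/n + O(n^{-2}\log^6 n)$.
Each of them requires $w$ to preserve a given set of size $1$ or $2$.
Two distinct events require it to preserve a given set of some size $s \in \{2, 3, 4\}$, which has probability $O(n^{-s})$.
For each $s$, there are $O(n^{s - 2}\Lambda^2)$ such pairs of events.
So by the Bonferroni inequality, the union of our events has probability $(2 + \pi)/n + O(n^{-2}\log^6 n)$.
Comparing with the upper bound gives both claims.
\end{proof}

Theorem \ref{thm:entropy} follows from the next statement by taking logarithms.

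\begin{thm}\label{thm:entropy-quantitative}
For any $\epsilon > 0$, there is some $c > 0$ such that
\begin{align*}
\frac{|\{w \in S_n \mid (\kappa - \epsilon)n \leq e^{h(\sigma_w)} \leq (\kappa + \epsilon)n\}|}{n!} \geq 1 - e^{-cn}
\end{align*}
for all sufficiently large $n$.
In particular, the proportion of simple braids on $n$ strands with entropy zero is exponentially small in $n$.
\end{thm}

\begin{proof}
Apply Proposition \ref{prop:growth} with $\delta = \min(\epsilon, \kappa)/3$, then Lemma \ref{lem:typical}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{angenent}
S.~B.~Angenent,
\emph{The periodic orbits of an area preserving twist-map},
Comm. Math. Phys. \textbf{115} (1988), 353--374.

\bibitem{boyland}
P.~Boyland,
\emph{Topological methods in surface dynamics},
Topology Appl. \textbf{58} (1994), 223--298.

\bibitem{caruso}
S.~Caruso,
\emph{On the genericity of pseudo-Anosov braids I: rigid braids},
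Groups Geom. Dyn. \textbf{11} (2017), 533--547.

\bibitem{cw}
S.~Caruso and B.~Wiest,
\emph{On the genericity of pseudo-Anosov braids II: conjugations to rigid braids},
Groups Geom. Dyn. \textbf{11} (2017), 549--565.

\bibitem{choi}
I.~Choi,
\emph{Pseudo-Anosovs are exponentially generic in mapping class groups},
Geom. Topol. \textbf{28} (2024), 1923--1955.

\bibitem{em}
E.~A.~El-Rifai and H.~R.~Morton,
\emph{Algorithms for positive braids},
Quart. J. Math. Oxford \textbf{45} (1994), 479--497.

\bibitem{fm}
B.~Farb and D.~Margalit,
\emph{A Primer on Mapping Class Groups},
Princeton University Press, 2012.

\bibitem{flp}
A.~Fathi, F.~Laudenbach, and V.~Po\'{e}naru,
\emph{Travaux de Thurston sur les surfaces},
Ast\'{e}risque \textbf{66--67} (1979).

\bibitem{gvv}
R.~W.~Ghrist, J.~B.~van den Berg, and R.~C.~Vandervorst,
\emph{Morse theory on spaces of braids and Lagrangian dynamics},
Invent. Math. \textbf{152} (2003), 369--432.

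\bibitem{hoeffding}
W.~Hoeffding,
\emph{Probability inequalities for sums of bounded random variables},
J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

\bibitem{jlr}
S.~Janson, T.~\L{}uczak, and A.~Ruci\'{n}ski,
\emph{Random Graphs},
Wiley, 2000.

\bibitem{ks}
Y.~Kajihara and M.~Shibayama,
\emph{Hamiltonian systems and monotone twist mappings for braids},
arXiv:2511.19927.

\bibitem{maher}
J.~Maher,
\emph{Random walks on the mapping class group},
Duke Math. J. \textbf{156} (2011), 429--468.

\bibitem{maurey}
B.~Maurey,
\emph{Construction de suites sym\'{e}triques},
C. R. Acad. Sci. Paris S\'{e}r. A--B \textbf{288} (1979), 679--681.

\bibitem{rt}
L.~Robitaille and M.-T.~Q.~Trinh,
\emph{Simple braids tend toward positive entropy},
arXiv:2312.00753.

\bibitem{sy}
A.~Shimizu and Y.~Yaguchi,
\emph{Cabled braids and their crossing matrices},
arXiv:2608.29486.

\bibitem{sisto}
A.~Sisto,
\emph{Contracting elements and random walks},
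J. Reine Angew. Math. \textbf{742} (2018), 79--114.

\bibitem{thurston}
W.~P.~Thurston,
\emph{On the geometry and dynamics of diffeomorphisms of surfaces},
Bull. Amer. Math. Soc. \textbf{19} (1988), 417--431.

\end{thebibliography}

\end{document}
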